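\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ula}{{\underline\lambda}}
\newcommand{\umu}{{\underline\mu}}
\newcommand{\uom}{{\underline\omega}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\T}{\otimes}
\newcommand{\U}{\mathrm U}
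\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Grb}{\overline{\mathrm{Gr}}{}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Borel-Weil for Beilinson-Drinfeld Schubert varieties]
{A short proof of the Borel-Weil theorem for Beilinson-Drinfeld Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumanski, Feigin and Finkelberg showed that the sections of powers of the
determinant line bundle on Beilinson-Drinfeld Schubert varieties are dual to
global Demazure modules. We give a short proof. The flatness of the varieties,
the freeness of the modules and the duality between them all come from one
elementary lemma, applied twice. From representation theory we use only the
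Borel-Weil theorem and the character formula for ordinary affine Demazure
modules.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a simple complex Lie algebra of any type, with current algebra
$\fg[t]$. A dominant coweight $\mu$ determines a Schubert variety $\Grb^\mu$ in
the affine Grassmannian of the adjoint group. For each level $\ell$ it also
determines a finite-dimensional $\fg[t]$-module, the affine Demazure module
$D_{\ell,\mu}$. By the theorem of Kumar and Mathieu \cite{Kum,Mat},
$D_{\ell,\mu}$ is dual to $H^0(\Grb^\mu,\cL^{\T\ell})$, where $\cL$ is the
determinant line bundle.

Both sides of this duality come in families. Fix a collection
$\ula=(\la_1,\dots,\la_k)$ of nonzero dominant coweights. On the algebraic side
there is the global Demazure module $\bD(\ell,\ula)$ of Dumanski and Feigin
\cite{DF}. It is a cyclic $\fg[t]$-module with a commuting action of the highest
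weight algebra $\cA(\ula)\subset\bC[\bA^k]$. On the geometric side there are the
Beilinson-Drinfeld (BD) Schubert variety $\Grb^\ula$ over $\bA^k$ and its
partially symmetrized form $\Grb^{(\ula)}$ over $\bA^{(\ula)}=\Spec\cA(\ula)$.
We reprove the two main theorems of Dumanski, Feigin and Finkelberg \cite{DFF}.
In them $\ell\ge1$, a subscript denotes a fiber over $\bA^{(\ula)}$, and $\vee$
denotes the $\cA(\ula)$-linear dual.

\begin{thma}
\textup{(a)} The $\fg[t]$-modules $\bD(\ell,\ula)_0$ and
$D_{\ell,\la_1+\dots+\la_k}$ are isomorphic.\\
\textup{(b)} Let $\umu=(\mu_1,\dots,\mu_l)$ be a second collection. If no
coordinate of $\bc\in\bA^k$ is a coordinate of $\bd\in\bA^l$, then, as
$\fg[t]$-modules,
\[
\bD(\ell,\ula\sqcup\umu)_{(\bc,\bd)}\simeq\bD(\ell,\ula)_\bc\T\bD(\ell,\umu)_\bd .
\]
\textup{(c)} $\bD(\ell,\ula)$ is a free $\cA(\ula)$-module.\\
\textup{(d)} $\bigoplus_{n\ge0}\bD(n,\ula)^\vee$ is naturally a graded
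$\cA(\ula)$-algebra.
\end{thma}

Let $\cD(\ell,\ula)$ be the vector bundle on $\bA^{(\ula)}$ given by part (c).
The group scheme $\bG(k)$ of jets, which acts on $\Grb^\ula$, descends to
$\bA^{(\ula)}$ (see Section~\ref{bd}). Equivariance below refers to this group
scheme.

\begin{thmb}
\textup{(a)} There is an equivariant closed embedding
$\Grb^{(\ula)}\hookrightarrow\bP(\cD(\ell,\ula))$.\\
\textup{(b)} $\Grb^{(\ula)}\simeq\Proj\bigoplus_{n\ge0}\bD(n,\ula)^\vee$ over
$\bA^{(\ula)}$.\\
\textup{(c)} $H^0(\Grb^{(\ula)},\cL^{\T\ell})\simeq\bD(\ell,\ula)^\vee$ as
$\fg[t]$-$\cA(\ula)$-bimodules.\\
\textup{(d)} $H^0(\Grb^{\ula},\cL^{\T\ell})\simeq
\bD(\ell,\ula)^\vee\T_{\cA(\ula)}\bC[\bA^k]$ as $\fg[t]$-$\bC[\bA^k]$-bimodules.
\end{thmb}

The proof in \cite{DFF} has three parts.
\begin{itemize}
\item Theorem A is proved first. This uses the defining relations of Demazure
modules, results on fusion products \cite{FL2,DF}, an associativity statement for
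these products, and a reduction to $\mathfrak{sl}_2$.
\item The flatness of $\Grb^\ula$ and the reducedness of its fibers are taken
from Zhu \cite{Z1}, who treats two points. Hong and Yu \cite{HY} later gave a
proof for all $k$, using convolution varieties and an extension of the theorem on
cohomology and base change. For simply connected groups see also
\cite[\S4.3]{Zha}.
\item The two modules are compared over $\bA^k$ by graded characters and Hartogs'
lemma, and the comparison is descended to $\bA^{(\ula)}$.
\end{itemize}
The twisted version of the theorem in \cite{HY} follows a similar plan.

We replace all three parts by one observation. A BD Schubert variety is the
closure of the orbit of a section $s$, so a section of $\cL^{\T\ell}$ on it is
determined by its $\U(\fg[t])$-derivatives along $s$. The fiberwise orbit closures
all have the same number $d$ of independent sections. If the sections on one of
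them extend to the whole family, then $d$ of the derivatives freely generate the
dual module of sections near that fiber (Lemma~\ref{key}). For large $\ell$ the
extensions exist by Serre's theorem, and we get flatness and the fibers. Then they
exist for every $\ell$, and we get that evaluation along $s$ is a cyclic vector.
This vector has the same annihilator as the cyclic vector of $\bD(\ell,\ula)$, and
both theorems follow.

Some of the ideas are not ours. The constancy of $d$ is due to Fourier and
Littelmann \cite{FL1}; we include a short proof by Demazure operators, which is
their method. Using it to control a special fiber is Zhu's idea
\cite[Proposition~1.2.4]{Z1}. He works over a curve, where flatness is automatic.
Deducing properties of $\fg[t]$-modules from a flat equivariant family is the
point of view of Dumanski \cite{D}, where flatness is a hypothesis, and
Section~\ref{main} is close to it in spirit. Our contribution is Lemma~\ref{key}
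and its double use. The lemma holds over any base variety, so it applies directly
to $\bA^{(\ula)}$, which need not be normal.

Section~\ref{gen} recalls the local and global Demazure modules. In
Section~\ref{geom} we define the BD Schubert varieties and prove the lemma and
flatness. Theorems A and B are deduced in Section~\ref{main}.

\section{Generalities}\label{gen}

\subsection{Notation}
Let $\Gsc$ and $\Gad$ be the simply connected and the adjoint group of $\fg$. We
fix a Cartan subalgebra $\fh$ and a set of positive roots. Let $W$ be the Weyl
group and $w_0$ its longest element. The coweight lattice is $P$, its dominant
cone is $P_+$, and the fundamental coweights are $\om_1,\dots,\om_r$. The
invariant form for which short coroots have square length $2$ gives a map
$\iota\colon P\to\fh^*$.

We write $\U=\U(\fg[t])$ and $\U_A=A\T\U$ for a commutative algebra $A$. For a
$\fg[t]$-module $M$ and $a\in\bC$, the module $M(a)$ is $M$ with $x\T f(t)$ acting
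as $x\T f(t+a)$.

Varieties are reduced and irreducible, and points are closed points. For an
$A$-module $M$ we put $M^\vee=\Hom_A(M,A)$ and write $M_c$ for its fiber at a
point $c\in\Spec A$. The value at $c$ of $u\in\U_A$ is $u(c)\in\U$.

\subsection{Affine Demazure modules}
Let $\Lambda_0$ be the basic affine weight. Let $\tau_\nu$ be the translation by
$\nu\in P$ in the extended affine Weyl group $W^a=W\ltimes P$. For $\mu\in P_+$
and $\ell\ge0$, the module $D_{\ell,\mu}$ is the Demazure module with extremal
weight $\tau_{w_0\mu}(\ell\Lambda_0)$. It is a finite-dimensional graded
$\fg[t]$-module. It is generated by an extremal vector $\xi_{\ell,\mu}$ of degree
$0$ and $\fh$-weight $\ell\iota(\mu)$, and $t\fh[t]$ kills this vector.

Let $\Gr$ be the affine Grassmannian of $\Gad$, and let $\cL$ be its very ample
line bundle of level one. The Schubert variety $\Grb^\mu$ is the closure of the
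$\Gsc(\bC[\![t]\!])$-orbit of the torus fixed point $t^\mu$. As in \cite{DFF},
signs are chosen so that $t^\mu$ is the line $\bC\xi_{1,\mu}$. We use two
classical theorems.

The first is the Borel-Weil theorem (\cite[Theorem~8.2.2]{Kum}, \cite{Mat}):
\begin{equation}\label{bw}
H^0(\Grb^\mu,\cL^{\T\ell})^*\simeq D_{\ell,\mu}\quad\text{as $\fg[t]$-modules}.
\end{equation}
Evaluation at $t^\mu$ corresponds to a nonzero multiple of $\xi_{\ell,\mu}$.

The second is the Demazure character formula \cite[Theorem~8.2.9]{Kum}. We take
affine weights modulo the imaginary root. For the simple affine roots
$\alpha_0,\dots,\alpha_r$ put
$\partial_i\chi=(\chi-e^{-\alpha_i}s_i\chi)/(1-e^{-\alpha_i})$. For a reduced
expression $x=s_{i_1}\cdots s_{i_n}\sigma$ in $W^a$, with $\sigma$ of length zero,
put $\partial_x=\partial_{i_1}\cdots\partial_{i_n}\sigma$. This does not depend on
the expression, and $\partial_{xy}=\partial_x\partial_y$ whenever the lengths of
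$x$ and $y$ add. The formula for the $\fh$-character is
\begin{equation}\label{dem}
e^{\ell\Lambda_0}\ch D_{\ell,\mu}=\partial_{\tau_{w_0\mu}}(e^{\ell\Lambda_0}).
\end{equation}

\begin{lem}[Fourier-Littelmann \cite{FL1}]\label{dim}
$\dim D_{\ell,\mu+\nu}=\dim D_{\ell,\mu}\cdot\dim D_{\ell,\nu}$ for
$\mu,\nu\in P_+$.
\end{lem}

\begin{proof}
The character $\ch D_{\ell,\nu}$ is $W$-invariant and has level zero, so it is
$W^a$-invariant. Hence multiplication by it commutes with every $\partial_x$. The
lengths of antidominant translations add, so \eqref{dem} gives
\begin{align*}
e^{\ell\Lambda_0}\ch D_{\ell,\mu+\nu}
&=\partial_{\tau_{w_0\mu}}\partial_{\tau_{w_0\nu}}(e^{\ell\Lambda_0})
=\partial_{\tau_{w_0\mu}}(e^{\ell\Lambda_0}\ch D_{\ell,\nu})\\
&=e^{\ell\Lambda_0}\ch D_{\ell,\mu}\cdot\ch D_{\ell,\nu}.\qedhere
\end{align*}
\end{proof}

\subsection{Global Demazure modules}
Consider the free graded $\bC[z_1,\dots,z_k]$-module
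\[
F=\bC[z_1,\dots,z_k]\T D_{\ell,\la_1}\T\cdots\T D_{\ell,\la_k}
\]
and its vector $\xi=1\T\xi_{\ell,\la_1}\T\cdots\T\xi_{\ell,\la_k}$. Let
$x\T f(t)\in\fg[t]$ act on $F$ by the sum over $i$ of the operators
$x\T f(t+z_i)$ in the factor $D_{\ell,\la_i}$. The fiber of $F$ at $\bc\in\bA^k$
is then $\bigotimes_iD_{\ell,\la_i}(c_i)$. (We use the sign of \cite{DF}. The
substitution $z_i\mapsto-z_i$ gives that of \cite{DFF}.)

The highest weight algebra $\cA(\ula)\subset\bC[z_1,\dots,z_k]$ is generated by
the polynomials
\[
q_{h,n}=\sum_i\langle\iota(\la_i),h\rangle z_i^n,\qquad h\in\fh,\ n\ge1.
\]
For $\ell\ge1$ the global Demazure module is $\bD(\ell,\ula)=\U\xi\subset F$.
Since $(h\T t^n)\xi=\ell q_{h,n}\xi$, we have
\begin{equation}\label{defD}
\bD(\ell,\ula)=\U_{\cA(\ula)}\,\xi .
\end{equation}
We take \eqref{defD} as the definition for $\ell=0$, so that
$\bD(0,\ula)=\cA(\ula)$. Adding a zero entry to $\ula$ changes neither the algebra
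nor the module, so Theorem A loses nothing from the assumption $\la_i\ne0$.

\section{BD Schubert varieties and their flatness}\label{geom}

\subsection{Configuration spaces}
Put $\la=\sum_i\la_i=\sum_jm_j\om_j$. Let $\bA^\la$ be the affine space of tuples
$(p_1,\dots,p_r)$ of monic polynomials in $t$ with $\deg p_j=m_j$. We view a point
of $\bA^\la$ as a $P_+$-valued divisor
\[
\sum_{a\in\bC}\mu_a\cdot a,\qquad \mu_a=\sum_j\ord_a(p_j)\,\om_j,\qquad
\sum_a\mu_a=\la .
\]
Products over $a$ will run over the support of this divisor.

Write $\la_i=\sum_jm_{ij}\om_j$. The polynomials $p_j=\prod_i(t-z_i)^{m_{ij}}$
define a morphism $\bA^k\to\bA^\la$, which sends $\bc$ to $\sum_i\la_i\cdot c_i$.
By Newton's identities, their coefficients generate the same algebra as the power
sums $\sum_im_{ij}z_i^n$. This algebra is $\cA(\ula)$, because the $\iota(\om_j)$
form a basis of $\fh^*$. So $\bA^{(\ula)}=\Spec\cA(\ula)$ is the closure of the
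image of $\bA^k$ in $\bA^\la$.

\subsection{BD Grassmannians and Schubert varieties}\label{bd}
Let $S=\Spec A$ be an affine variety with a morphism to $\bA^\la$, and put
$p=p_1\cdots p_r\in A[t]$. The BD Grassmannian $\Gr_S$ classifies $\Gad$-torsors
on the affine line with a trivialization away from the zeros of $p$. It is acted
on by $\bG_S=\varprojlim_n\bG_{S,n}$, where $\bG_{S,n}(R)=\Gsc(R[t]/p^n)$ for an
$A$-algebra $R$. Each $\bG_{S,n}$ is smooth and affine over $S$, with connected
fibers. These objects, and the determinant line bundle $\cL$ on $\Gr_S$, are
pulled back from $\bA^\la$.

The following properties of the ambient Grassmannian form the setting in which
Theorem B is stated, and we take them as given (see \cite[\S3.1]{Z2},
\cite[\S2.2]{DFF} and Remark~\ref{bundle}).
\begin{itemize}
\item $\Gr_S$ is an increasing union of $\bG_S$-stable projective $S$-schemes. On
each of them $\cL$ is ample and equivariant, and the action factors through some
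$\bG_{S,n}$.
\item Let $c\in S$ have divisor $\sum\mu_a\cdot a$. The fibers of $\Gr_S$ and
$\bG_S$ at $c$ are $\prod_a\Gr$ and $\prod_a\Gsc(\bC[\![t-a]\!])$. On this fiber,
$\cL$ is the external product of the level one bundles.
\end{itemize}

The divisor $\sum_j\om_j\cdot\operatorname{div}(p_j)$ defines a torsor under the
maximal torus of $\Gad$, trivialized away from the zeros of $p$. This gives a
section $s\colon S\to\Gr_S$ with $s(c)=(t^{\mu_a})_a$. Let
\[
X_S=\overline{\bG_S\cdot s}\subset\Gr_S
\]
be the closure of its orbit, with the reduced structure. It is $\bG_S$-stable and
projective over $S$. The closure of the orbit of $s(c)$ within the fiber is
\[
Z_c=\prod_a\Grb^{\mu_a}.
\]
It is a closed subscheme of the fiber of $X_S$ at $c$; we do not yet know that it
is the whole fiber. The orbit $\bG_S\cdot s$ is the image of the irreducible
variety $\bG_{S,n}$ for large $n$. Therefore $X_S$ is a variety, and
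\begin{equation}\label{dense}
\bigcup_{c\in S^\circ}Z_c\ \text{ is dense in $X_S$ for every nonempty open }
S^\circ\subset S .
\end{equation}

For $S=\bA^k$ the polynomials $p$ and $\prod_i(t-z_i)$ divide powers of each
other, since all $\la_i$ are nonzero. So $\Gr_S$ is the usual BD Grassmannian over
$\bA^k$, and $\bG_S$ is the group scheme $\bG(k)$ of \cite{DFF}. In particular,
$\bG(k)$ is pulled back from $\bA^{(\ula)}$. Let $\uom$ be the collection in which
$\om_j$ occurs $m_j$ times, and let $\mathfrak S_\la=\prod_j\mathfrak S_{m_j}$ be
the product of symmetric groups. The schemes in Theorem B are defined by
\begin{equation}\label{defX}
\Grb^\ula=X_{\bA^k},\qquad
\Grb^{(\ula)}=\bigl(\Grb^{\uom}/\mathfrak S_\la\bigr)\times_{\bA^\la}\bA^{(\ula)}.
\end{equation}

\subsection{Derivatives along the section}
Fix $S=\Spec A$ and $\ell\ge0$, and put
\[
E=E_\ell(S)=H^0(X_S,\cL^{\T\ell}),\qquad V_c=H^0(Z_c,\cL^{\T\ell})^* .
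\]
The $A$-module $E$ is finitely generated. The current algebra acts on it
$A$-linearly through the map $\fg[t]\to\fg\T A[t]/p^n=\operatorname{Lie}\bG_{S,n}$.
So $E^\vee$ is a $\U_A$-module.

Over the affine space $\bA^\la$ the line bundle $s^*\cL$ is trivial. We fix a
trivialization and pull it back to $S$. Evaluation along $s$ and evaluation at
$s(c)$ then become vectors
\[
v=v_\ell\in E^\vee,\qquad v_c\in V_c .
\]
Restriction to $Z_c$ commutes with $\fg[t]$. Hence
\begin{equation}\label{pair}
\langle uv,f\rangle(c)=\langle u(c)v_c,\,f|_{Z_c}\rangle
\qquad(u\in\U_A,\ f\in E,\ c\in S).
\end{equation}

By \eqref{bw} and the K\"unneth formula,
\begin{equation}\label{Vc}
V_c\simeq\bigotimes_aD_{\ell,\mu_a}(a),
\end{equation}
and $v_c$ is a nonzero multiple of $\bigotimes_a\xi_{\ell,\mu_a}$. For large $n$
the factor at $a$ is a cyclic module over $\fg\T\bC[t]/(t-a)^n$. By the Chinese
remainder theorem, $\fg[t]$ maps onto the direct sum of these Lie algebras, so
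$v_c$ generates $V_c$. Together with Lemma~\ref{dim} this gives
\begin{equation}\label{cyc}
V_c=\U v_c\quad\text{and}\quad\dim V_c=d:=\dim D_{\ell,\la}
\quad\text{for every }c\in S .
\end{equation}

\begin{lem}\label{key}
Let $c\in S$ be a point for which the restriction map
$E\to H^0(Z_c,\cL^{\T\ell})$ is surjective. Then there are
$u_1,\dots,u_d\in\U$ such that
\[
\phi\colon E\to A^d,\qquad
\phi(f)=\bigl(\langle u_1v,f\rangle,\dots,\langle u_dv,f\rangle\bigr),
\]
is an isomorphism over a neighborhood of $c$.
\end{lem}

\begin{proof}
By \eqref{cyc} we can choose the $u_i$ so that the vectors $u_iv_c$ form a basis
of $V_c$. Choose $f_1,\dots,f_d\in E$ whose restrictions to $Z_c$ form the dual
basis, and put
\[
\Delta=\det\bigl(\langle u_iv,f_j\rangle\bigr)_{i,j}\in A .
\]
By \eqref{pair}, $\Delta(c)=1$. Over the open set $S^\circ=\{\Delta\ne0\}$ the
vectors $\phi(f_j)$ form a basis of $A^d$, so $\phi$ is surjective there.

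Let $b\in S^\circ$. By \eqref{pair}, the $d$ vectors $u_iv_b$ are linearly
independent. Since $\dim V_b=d$, they span $V_b$. So if $\phi(f)=0$, then
$f|_{Z_b}=0$ for every $b\in S^\circ$, again by \eqref{pair}. As $X_S$ is reduced,
\eqref{dense} gives $f=0$. Thus $\phi$ is injective.
\end{proof}

\subsection{Flatness and cyclicity}

\begin{prop}\label{flat}
\textup{(a)} $X_S$ is flat over $S$, and its scheme-theoretic fiber at every point
$c$ is $Z_c$.\\
\textup{(b)} For every $\ell\ge0$, the $A$-module $E$ is projective, restriction
identifies $E_c$ with $H^0(Z_c,\cL^{\T\ell})$ for all $c$, and $E^\vee=\U_Av$.
\end{prop}

\begin{proof}
(a) Fix $c$. By Serre's vanishing theorem for the ideal sheaf of $Z_c$ in $X_S$,
the hypothesis of Lemma~\ref{key} holds for $\ell\gg0$. For such $\ell$, the
localization of $E_\ell(S)$ at $c$ is therefore free of rank $d$. The surjection
$E_\ell(S)_c\to H^0(Z_c,\cL^{\T\ell})$ is then bijective, because both sides have
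dimension $d$.

Since $\cL$ is ample, $X_S=\Proj\bigoplus_\ell E_\ell(S)$. Now $\Proj$ commutes
with base change and depends only on large degrees. So $X_S$ is flat over the
local ring of $c$, and its fiber at $c$ is
$\Proj\bigoplus_\ell H^0(Z_c,\cL^{\T\ell})=Z_c$.

(b) By (a) and \eqref{cyc}, the family is flat and the space of sections of
$\cL^{\T\ell}$ has the same dimension on all its fibers. Grauert's theorem
\cite[Corollary~III.12.9]{H} gives the first two assertions. In particular,
Lemma~\ref{key} now applies at every point $c$. It says that
$u_1v,\dots,u_dv$ form a basis of $E^\vee$ near $c$. Hence the $A$-module
$E^\vee/\U_Av$ vanishes near every point, and so it is zero.
\end{proof}

\begin{cor}\label{base}
For a morphism of affine varieties $S'=\Spec A'\to S$ we have
\[
X_{S'}=X_S\times_SS',\qquad E_\ell(S')=E_\ell(S)\T_AA' .
\]
Consequently, $\Grb^{(\ula)}=X_{\bA^{(\ula)}}$.
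\end{cor}

\begin{proof}
The scheme $X_{S'}$ is closed in $X_S\times_SS'$. By Proposition~\ref{flat} it is
flat over $S'$ and has the same fibers. Its ideal therefore restricts to zero on
every fiber, and it vanishes by Nakayama's lemma. The map
$E_\ell(S)\T_AA'\to E_\ell(S')$ of finitely generated projective modules is
bijective on every fiber, so it is an isomorphism.

In particular, $\Grb^\uom=X_{\bA^\la}\times_{\bA^\la}\bA^N$, where $N=\sum_jm_j$
and $\mathfrak S_\la$ acts on the second factor. We have
$\bA^N/\mathfrak S_\la=\bA^\la$, and in characteristic zero taking invariants
commutes with base change. So $\Grb^\uom/\mathfrak S_\la=X_{\bA^\la}$, and
\eqref{defX} becomes
$\Grb^{(\ula)}=X_{\bA^\la}\times_{\bA^\la}\bA^{(\ula)}=X_{\bA^{(\ula)}}$.
\end{proof}

\begin{rem}\label{bundle}
For adjoint groups the construction of the level one bundle needs some care, and
Hong and Yu \cite{HY} carry it out on the Schubert varieties only. This causes no
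circularity. The proof of Proposition~\ref{flat}(a) works equally well with a
bundle of any fixed positive level, such as the determinant bundle of the adjoint
representation. The level one bundle is needed only on the varieties $X_S$.
\end{rem}

\section{Sections and global Demazure modules}\label{main}

From now on $A=\cA(\ula)$ and $S=\bA^{(\ula)}$. By Corollary~\ref{base}, we have
$X_S=\Grb^{(\ula)}$ and $E=H^0(\Grb^{(\ula)},\cL^{\T\ell})$.

\subsection{The duality}

\begin{thm}\label{iso}
For every $\ell\ge0$ there is an isomorphism of $\U_A$-modules
\[
\bD(\ell,\ula)\xrightarrow{\ \sim\ }H^0(\Grb^{(\ula)},\cL^{\T\ell})^\vee,
\qquad\xi\mapsto v .
\]
\end{thm}

\begin{proof}
By \eqref{defD} and Proposition~\ref{flat}(b), the two modules are generated by
$\xi$ and $v$. It remains to compare the annihilators of these vectors in $\U_A$.

Let $\bc$ run over the points of $\bA^k$ with pairwise distinct coordinates, and
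let $c$ be the image of $\bc$ in $S$. The points $\bc$ are dense in $\bA^k$, and
the points $c$ are dense in $S$. By \eqref{Vc}, there is an isomorphism
$F_\bc=\bigotimes_iD_{\ell,\la_i}(c_i)\simeq V_c$ which takes the value of $\xi$
to $v_c$. So for $u\in\U_A$,
\[
u\xi=0\iff u(c)v_c=0\ \text{ for all these }c\iff uv=0 .
\]
The first equivalence holds because $F$ is free over $\bC[\bA^k]$. The second
holds because $E^\vee$ is projective over the reduced ring $A$, with fiber $V_c$
at $c$, and $v$ takes the value $v_c$ there.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{iso}, Proposition~\ref{flat}(b) and \eqref{Vc} give, for every
$\bc\in\bA^k$,
\[
\bD(\ell,\ula)_\bc\simeq\bigotimes_aD_{\ell,\mu_a}(a),\qquad
\mu_a=\sum_{i:\,c_i=a}\la_i .
\]
Parts (a) and (b) follow at once.

The module $\bD(\ell,\ula)\simeq E^\vee$ is finitely generated and projective over
$A$. It is also a graded submodule of $F$, and $A$ is non-negatively graded with
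$\bC$ in degree zero. So it is free, which is (c).

Dualizing Theorem~\ref{iso}, we obtain
\begin{equation}\label{ring}
\bigoplus_{n\ge0}\bD(n,\ula)^\vee\simeq
\bigoplus_{n\ge0}H^0(\Grb^{(\ula)},\cL^{\T n}).
\end{equation}
The right-hand side is a graded $A$-algebra, which gives (d). This product is the
one defined in \cite{DFF}. Indeed, $\fg[t]$ acts on the right-hand side by
derivations, and $v_{m+n}(fg)=v_m(f)v_n(g)$. So the product is dual to the unique
$\U_A$-linear map
\[
\bD(m+n,\ula)\to\bD(m,\ula)\T_A\bD(n,\ula)
\]
that sends $\xi$ to $\xi\T\xi$.
\end{proof}

\subsection{The projective embedding}

\begin{proof}[Proof of Theorem B]
Part (c) is the dual of Theorem~\ref{iso}. Part (d) follows from (c) and
Corollary~\ref{base}, applied to $\bA^k\to\bA^{(\ula)}$. Part (b) follows from
\eqref{ring}, since $\cL$ is ample on the projective $S$-scheme $\Grb^{(\ula)}$.

For (a), let $\ell\ge1$. The group scheme $\bG_S$ acts on $E$. By
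Theorem~\ref{iso} it acts on $\cD(\ell,\ula)$, and this action integrates that of
$\fg[t]$. By Proposition~\ref{flat}, the restriction of $E$ to each fiber $Z_c$ is
the complete linear system of the very ample bundle $\cL^{\T\ell}|_{Z_c}$. So $E$
generates $\cL^{\T\ell}$ and defines a $\bG_S$-equivariant $S$-morphism from
$\Grb^{(\ula)}$ to the bundle $\bP(\cD(\ell,\ula))$ of lines in $E^\vee$. This
morphism is proper and is a closed embedding on each fiber, so it is a closed
embedding. Its pullback to $\bA^k$ is a $\bG(k)$-equivariant embedding of
$\Grb^\ula$.
\end{proof}

\end{document}
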